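\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Yon}{\mathtt{Y}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tZ}{\mathtt{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
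\newcommand{\co}{\mathrm{co}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\im}{im}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Presentations of tensor categories]{Presentations of tensor categories via subobjects and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M05, 18E10, 18F10}
\keywords{Tensor category, abelian envelope, universal property, additive Grothendieck topology}

\begin{abstract}
We give an elementary proof of Coulembier's theorem on the universal property of a tensor category presented by a rigid monoidal category and a Grothendieck topology. Exactness of a sequence is certified by one equation in the presenting category, so every faithful monoidal functor to a tensor category preserves it. Such a functor therefore transports subobjects, and its exact extension is obtained by transporting graphs. The argument needs no pretopologies, Kan extensions or Day convolution.
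\end{abstract}

\maketitle

\section*{Introduction}

Many tensor categories $\bT$ are studied through a monoidal functor $h:\ba\to\bT$ from a more accessible rigid category, such as a category of diagrams or of tilting modules. The theory of abelian envelopes asks when faithful monoidal functors out of $\ba$ extend uniquely to exact ones out of $\bT$. In the symmetric case, Entova-Aizenbud, Hinich and Serganova \cite[Theorem~9.2.2]{EHS} proved this under three assumptions: $h$ is fully faithful, every object of $\bT$ is the image of a morphism from $\ba$, and every epimorphism splits after tensoring with a non-zero object of $\ba$.

The main results of Coulembier's paper \cite{Co1}, Theorem~4.4.1 and Corollary~4.4.4, go much further. They require no braiding and no splitting, and $h$ need be neither full nor faithful. It suffices that $h$ presents $\Ind\bT$ as a category of sheaves on $\ba$, or that it satisfies the conditions (G) and (F) in \ref{Cond} below. If $J$ is the kernel of $h$, then for each tensor category $\bT_1$ there is an equivalence
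$$[\bT,\bT_1]^{\otimes}_{ex}\;\xrightarrow{\sim}\;[\ba/J,\bT_1]^{\otimes}_{faith}$$
between exact and faithful monoidal functors. Moreover, the topology and the ideal $J$ are determined by morphisms to the tensor unit. The proof in \cite{Co1} develops additive pretopologies and describes their sheaves. It then obtains a universal property of the sheaf category from Kan extensions, makes it monoidal using Day convolution, and descends from ind-completions to the tensor categories.

We prove both results in full, as Theorem~\ref{ThmTop} and Corollary~\ref{CorGF}, by a different route. We use that every subobject of an object $hY$ is the image of a morphism from $\ba$. For a faithful monoidal functor $F:\ba/J\to\bT_1$ there are then three steps.
\begin{enumerate}
\item A sequence in $\ba/J$ which becomes exact under $h$ also becomes exact under $F$. This is the only step which uses that $F$ takes values in a tensor category in an essential way.
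\item A subobject of $hY$ is both an image $\im hf$ and a kernel $\ker hg$. By (1) we have $\im Ff=\ker Fg$, so this subobject of $FY$ depends on neither $f$ nor $g$.
\item Every object of $\bT$ embeds in some $hY$, and the graph of a morphism is again a subobject. Hence (2) defines the extension of $F$ on objects and on morphisms. Its monoidal structure is a restriction of that of $F$.
\end{enumerate}
All of this takes place inside $\bT$ and $\bT_1$. Apart from the basics of abelian and rigid categories, it relies only on simplicity of the tensor unit. Sheaves enter only because they occur in the statements.

The closest earlier argument is that of Coulembier, Etingof, Ostrik and Pauwels \cite[\S2.4]{CEOP}. They treat the case $h=\id_{\bT}$, where no functor has to be constructed, by characterising short exact sequences through a null-homotopy; for general $h$ they refer to \cite{Co1}. The equation behind step (1) is a transposed form of such a homotopy, see Remark~\ref{RemHom}. Writing objects as images goes back to \cite{EHS}, and handling morphisms through their graphs is the classical calculus of relations \cite{Ma}. Extensions from full generating subcategories are constructed in other settings in \cite{Br,Kv}. Direct proofs of the universal property are also known for envelopes with enough projectives \cite{FLP} and for certain highest weight categories \cite{FGH}, while \cite{Co2} extends the sheaf-theoretic method. What we add is the passage from (1) to (2) and (3), which handles the general case without a splitting or fullness assumption.

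Section~\ref{SecPrel} fixes conventions. Section~\ref{SecUni} contains the three steps above. In Section~\ref{SecTop} we identify the topology and the kernel, and deduce the results of \cite{Co1} in their original form.

\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{}
We fix a field $k$. Categories, functors and tensor products are $k$-linear, and monoidal functors are strong. Throughout, {\em $\ba$ is an essentially small additive rigid monoidal category}. We suppress associativity and unit constraints, as well as the structure isomorphisms of monoidal functors.

We write $[\ba,\bC]^\otimes$ for the category of monoidal functors and monoidal natural transformations. The subscripts $ex$ and $faith$ indicate the full subcategories of exact and of faithful functors. The {\bf kernel} of a monoidal functor is the tensor ideal of morphisms which it sends to zero.

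If a morphism in an abelian category has image inside a subobject $M$ of its target, we use the same symbol for the induced morphism to $M$.

\subsubsection{}
The left dual $X^\ast$ comes with $\co_X:\unit\to X\otimes X^\ast$ and $\ev_X:X^\ast\otimes X\to\unit$. The functor $(-)^\ast$ is an anti-equivalence, and monoidal functors respect duals. The {\bf name} of $f:X\to Y$ is
$$\hat f\;=\;(f\otimes X^\ast)\circ\co_X\;=\;(Y\otimes f^\ast)\circ\co_Y\;:\;\unit\to Y\otimes X^\ast.$$
It corresponds to $f$ under the natural isomorphism
\begin{equation}\label{EqAdj}
\Hom(U,Y\otimes X^\ast)\;\simeq\;\Hom(U\otimes X,Y)
\end{equation}
for $U=\unit$. In particular, $\hat f=0$ if and only if $f=0$.

\subsubsection{}
As in \cite{Co1}, a {\bf tensor category} is an essentially small abelian rigid monoidal category in which $\mathrm{End}(\unit)$ is a field extension of $k$. No finiteness condition is imposed. By rigidity, the tensor product is exact in each variable. The object $\unit$ is simple, see \cite[Proposition~1.17]{DM} and \cite[\S1.1]{CEOP}. So non-zero morphisms to $\unit$ are epimorphisms, and non-zero morphisms from $\unit$ are monomorphisms.

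\subsection{Generating conditions}

\subsubsection{}\label{Cond}
Let $h:\ba\to\bT$ be a monoidal functor to a tensor category. We consider three conditions, of which the first two appear in \cite{Co1} and originate in \cite{Lo}.
\begin{enumerate}
\item[(G)] For each $M\in\bT$ there is an epimorphism $hX\tto M$ with $X\in\ba$.
\item[(F)] For each $a:hX\to hY$ there are $q:W\to X$ and $f:W\to Y$ in $\ba$ such that $hq$ is an epimorphism and $a\circ hq=hf$.
\item[(I)] For each $Y\in\ba$, every subobject of $hY$ in $\bT$ is $\im hf$ for some $f:X\to Y$ in $\ba$.
\end{enumerate}

\begin{lemma}\label{LemCond}
\begin{enumerate}[label=(\roman*)]
\item Together, {\rm (G)} and {\rm (F)} imply {\rm (I)}.
\item If {\rm (G)} holds, every object of $\bT$ embeds in some $hY$.
\item If {\rm (I)} holds, every subobject of $hY$ is $\ker hg$ for some $g:Y\to Z$ in $\ba$.
\end{enumerate}
\end{lemma}
\begin{proof}
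For (i), apply (F) to a composite $hX\tto M\subset hY$. Parts (ii) and (iii) are the duals of (G) and (I). For instance, given $M\subset hY$, write $(hY/M)^\ast\subset h(Y^\ast)$ as the image of $h(g^\ast)$ for some $g:Y\to Z$. Then $M=\ker hg$.
\end{proof}

\section{Universal properties}\label{SecUni}

\subsection{The extension theorem}

\begin{theorem}\label{ThmUni}
Let $h:\ba\to\bT$ be a monoidal functor to a tensor category which satisfies {\rm (G)} and {\rm (I)}, and let $J$ be its kernel.
\begin{enumerate}[label=(\roman*)]
\item For each abelian monoidal category $\bC$, the functor $-\circ h:[\bT,\bC]^\otimes_{ex}\to[\ba,\bC]^\otimes$ is fully faithful.
\item For each tensor category $\bT_1$, composition with $h$ gives an equivalence
$$[\bT,\bT_1]^{\otimes}_{ex}\;\xrightarrow{\sim}\;[\ba/J,\bT_1]^{\otimes}_{faith}.$$
\end{enumerate}
\end{theorem}

Passing from $\ba$ to $\ba/J$ affects neither (G) and (I) nor the natural transformations in (i). For the rest of this section we therefore {\em assume that $h$ is faithful}. Whenever $F$ appears, it denotes a fixed faithful monoidal functor $\ba\to\bT_1$.

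\subsection{Exact sequences}

To morphisms $X\xrightarrow{f}Y\xrightarrow{g}Z$ in an additive rigid category we associate
$$\phi_{f,g}=(f\otimes Y^\ast,\;Y\otimes g^\ast)\;:\;(X\otimes Y^\ast)\oplus(Y\otimes Z^\ast)\;\to\;Y\otimes Y^\ast.$$
This construction commutes with monoidal functors.

\begin{lemma}\label{LemCrit}
In a tensor category, $\ker g\subset\im f$ if and only if $\im\co_Y\subset\im\phi_{f,g}$.
\end{lemma}
\begin{proof}
Let $\pi$ be the cokernel of $f$ and $\kappa$ the kernel of $g$. Then $\kappa^\ast$ is the cokernel of $g^\ast$, so by exactness of the tensor product $\pi\otimes\kappa^\ast$ is the cokernel of $\phi_{f,g}$. The composite $(\pi\otimes\kappa^\ast)\circ\co_Y$ is the name of $\pi\circ\kappa$. Hence it vanishes if and only if $\pi\circ\kappa=0$.
\end{proof}

\begin{prop}\label{PropEx}
For $X\xrightarrow{f}Y\xrightarrow{g}Z$ in $\ba$, if $\im hf=\ker hg$ then $\im Ff=\ker Fg$.
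\end{prop}
\begin{proof}
Since $h$ is faithful, $g\circ f=0$, so $\im Ff\subset\ker Fg$.

Write $\phi=\phi_{f,g}:W\to Y\otimes Y^\ast$, and let $P\subset h(W\oplus\unit)$ be the pullback of $h\phi$ and $h(\co_Y)$. By Lemma~\ref{LemCrit}, the projection $P\to\unit$ is an epimorphism. By (I), $P$ is the image of $h\binom{s}{u}$ for some $s:U\to W$ and $u:U\to\unit$. Then $hu\neq0$, and faithfulness of $h$ gives
\begin{equation}\label{EqCert}
\co_Y\circ u\;=\;\phi\circ s\qquad\mbox{in $\ba$}.
\end{equation}
As $F$ is faithful, $Fu$ is non-zero and hence an epimorphism. Applying $F$ to \eqref{EqCert} thus shows $\im F(\co_Y)\subset\im F\phi$. By Lemma~\ref{LemCrit} in $\bT_1$, this means $\ker Fg\subset\im Ff$.
\end{proof}

\begin{remark}\label{RemHom}
Under \eqref{EqAdj}, equation~\eqref{EqCert} reads $u\otimes Y=f\circ s_1+s_2\circ(U\otimes g)$ for certain $s_1,s_2$. Up to duality, this is the kind of homotopy used in \cite[\S2.4]{CEOP}.
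\end{remark}

\subsection{Subobjects and graphs}

\begin{lemma}\label{LemSub}
For each subobject $M\subset hY$ there is a unique subobject $\wt M\subset FY$ such that, for all $f:X\to Y$ in $\ba$,
\begin{enumerate}[label=(\roman*)]
\item $\im hf\subset M$ implies $\im Ff\subset\wt M$;
\item $\im hf=M$ implies $\im Ff=\wt M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{LemCond}(iii) we can write $M=\ker hg$, and we set $\wt M=\ker Fg$. If $\im hf\subset M$, then $g\circ f=0$, which gives (i). Part (ii) is Proposition~\ref{PropEx}. Uniqueness follows from (ii) and (I).
\end{proof}

\subsubsection{}\label{Charts}
Take $M\subset hY$, $M'\subset hY'$ and a morphism $a:M\to M'$ in $\bT$. Its graph $\Gamma_a$ is a subobject of $h(Y\oplus Y')$. We call a pair $d:W\to Y$, $d':W\to Y'$ in $\ba$ {\bf adapted} to $a$ if $h\binom{d}{d'}$ has image inside $\Gamma_a$. Explicitly, this means
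$$\im hd\subset M\qquad\mbox{and}\qquad a\circ hd=hd'.$$
If the image is all of $\Gamma_a$, or equivalently if also $\im hd=M$, the pair is a {\bf chart} for $a$.

Charts exist by (I). Applying (I) to the graph of $\binom{a_1}{a_2}$ shows that two morphisms $a_1,a_2$ with source $M$ have charts $(d,d_1)$ and $(d,d_2)$ with the same $d$.

\begin{lemma}\label{LemMor}
There is a unique morphism $\wt a:\wt M\to\wt{M'}$ such that $\wt a\circ Fd=Fd'$ for every pair $(d,d')$ adapted to $a$.
\end{lemma}
\begin{proof}
Take a chart $(d,d')$. By Lemma~\ref{LemSub}, $\im Fd=\wt M$ and $\im Fd'\subset\wt{M'}$. Choose $r$ in $\ba$ with $\im hr=\ker hd$. Then $hd'\circ hr=a\circ hd\circ hr=0$, so $d'\circ r=0$. Hence $Fd'$ vanishes on $\im Fr$, which is $\ker Fd$ by Proposition~\ref{PropEx}. Thus there is a unique $\wt a$ with $\wt a\circ Fd=Fd'$.

The graph of $\wt a$ is $\im F\binom{d}{d'}=\wt{\Gamma_a}$. By Lemma~\ref{LemSub}(i), it contains $\im F\binom{e}{e'}$ for every adapted pair $(e,e')$.
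\end{proof}

\subsection{The extension}

\subsubsection{}
Let $\bB$ be the category whose objects are the monomorphisms $M\hookrightarrow hY$, with $Y\in\ba$ part of the data, and whose morphisms are {\em all} morphisms $M\to M'$ in $\bT$. It is monoidal, with tensor product $M\otimes N\hookrightarrow h(Y\otimes Z)$. By Lemma~\ref{LemCond}(ii), the forgetful functor $\bB\to\bT$ is a monoidal equivalence. The functor $h$ lifts to $\bB$ by $Y\mapsto(hY\xrightarrow{\id}hY)$. It therefore suffices to prove Theorem~\ref{ThmUni} with $\bB$ in place of $\bT$.

\begin{prop}\label{PropExt}
The assignments $M\mapsto\wt M$ and $a\mapsto\wt a$ form an exact monoidal functor $\bB\to\bT_1$ whose composite with $h$ is $F$.
\end{prop}
\begin{proof}
If $(d,d')$ is a chart for a morphism with source $M$, then $Fd$ is an epimorphism onto $\wt M$. So we can test equalities of morphisms out of $\wt M$ by composing with $Fd$.

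{\em Functoriality.} A pair $(d,d)$ with $\im hd=M$ is a chart for $\id_M$, so identities are preserved. For composable $a$ and $b$, take charts $(d,d')$ for $a$ and $(d,d'')$ for $b\circ a$. Then $(d',d'')$ is adapted to $b$, so
$$\wt b\circ\wt a\circ Fd\;=\;\wt b\circ Fd'\;=\;Fd''\;=\;\wt{b\circ a}\circ Fd.$$
If $(d,d_1)$ and $(d,d_2)$ are charts for parallel morphisms $a_1$ and $a_2$, then $(d,\lambda d_1+d_2)$ is a chart for $\lambda a_1+a_2$, for $\lambda\in k$. This gives linearity.

{\em Exactness.} Let $(d,d')$ be a chart for $a$, and choose $r$ with $\im hr=\ker hd'$. Then also $\im Fr=\ker Fd'$, by Proposition~\ref{PropEx}. Since $hd$ and $Fd$ are epimorphisms onto $M$ and $\wt M$, we have
$$\im a=\im hd',\quad\ker a=\im h(d\circ r),\qquad\im\wt a=\im Fd',\quad\ker\wt a=\im F(d\circ r).$$
By Lemma~\ref{LemSub}(ii), $\wt{\im a}=\im\wt a$ and $\wt{\ker a}=\ker\wt a$. So $\im a=\ker b$ implies $\im\wt a=\ker\wt b$.

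{\em Monoidal structure.} In $\bT$ and $\bT_1$, the image of a tensor product of morphisms is the tensor product of their images. Lemma~\ref{LemSub}(ii) therefore shows that, for $M\subset hY$ and $N\subset hZ$, the structure isomorphism $FY\otimes FZ\to F(Y\otimes Z)$ restricts to an isomorphism
$$\wt M\otimes\wt N\;\xrightarrow{\sim}\;\wt{M\otimes N}.$$
It is natural, because the tensor product of charts for $a$ and $b$ is a chart for $a\otimes b$. We take the unit isomorphism to be that of $F$. The associativity and unit axioms hold because they are restrictions to subobjects of the same axioms for $F$.

Finally, $\wt{hY}=FY$, and $\wt{hf}=Ff$ since $(\id,f)$ is a chart for $hf$. By construction the monoidal structures agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUni}]
For (i), take exact monoidal functors $E,E':\bB\to\bC$ and a monoidal transformation $\eta:Eh\to E'h$. For $M=\im hd\subset hY$, exactness identifies $EM$ with $\im Ehd\subset EhY$, and likewise for $E'$. Naturality of $\eta$ with respect to $d$ shows that $\eta_Y$ restricts to a morphism $\bar\eta_M:EM\to E'M$. Any natural extension of $\eta$ must be given by these restrictions.

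If $(d,d')$ is a chart for $a:M\to M'$ and $W$ is the source of $d$, then
$$\bar\eta_{M'}\circ Ea\circ Ehd\;=\;\bar\eta_{M'}\circ Ehd'\;=\;E'hd'\circ\eta_W\;=\;E'a\circ E'hd\circ\eta_W\;=\;E'a\circ\bar\eta_M\circ Ehd.$$
As $Ehd$ is an epimorphism onto $EM$, it follows that $\bar\eta$ is natural. The equality $\bar\eta_{M\otimes N}=\bar\eta_M\otimes\bar\eta_N$ can be tested after composing with the monomorphism $E'(M\otimes N)\hookrightarrow E'h(Y\otimes Z)$, where it follows from $\eta_{Y\otimes Z}=\eta_Y\otimes\eta_Z$. The unit condition for $\bar\eta$ is that for $\eta$. This proves (i).

For (ii), let $E:\bT\to\bT_1$ be exact and monoidal. If $a\neq0$, then $\hat a$ is a monomorphism out of $\unit$. Hence so is the name $E\hat a$ of $Ea$, and $Ea\neq0$. So $Eh$ is faithful, and the functor in (ii) is well defined. It is fully faithful by (i) and essentially surjective by Proposition~\ref{PropExt}.
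\end{proof}

\section{Presentations by Grothendieck topologies}\label{SecTop}

\subsection{Definitions}

\subsubsection{}\label{Sheaves}
Let $\Yon:\ba\to\PSh\ba$ be the Yoneda embedding into linear presheaves. A {\bf sieve} on $X$ is a subobject of $\Yon X$. We use the standard description of linear Grothendieck topologies $\cT$ from \cite[Theorem~1.5]{BQ}. The inclusion $\tI:\Sh(\ba,\cT)\to\PSh\ba$ has an exact left adjoint $\tS$, and a sieve $R$ on $X$ belongs to $\cT(X)$ if and only if $\tS R\to\tS\Yon X$ is an isomorphism. Conversely, every full replete subcategory of $\PSh\ba$ whose inclusion has an exact left adjoint arises in this way.

We set $\tZ=\tS\circ\Yon$. The topology is {\bf monoidal} if $\Sh(\ba,\cT)$ has a biclosed monoidal structure for which $\tZ$ is monoidal.

For a tensor category $\bT$, the ind-completion $\Ind\bT$ is a Grothendieck category whose tensor product is cocontinuous in each variable, see \cite[\S7]{De}. The inclusion of $\bT$ is exact and identifies $\bT$ with the full subcategory of compact objects.

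\subsubsection{}
We spell out the definitions of \cite[\S4.2 and \S4.3]{Co1}. Let $\cU$ be the class of non-zero morphisms $U\to\unit$ in $\ba$. For $\cV\subset\cU$, let $\bar\cV$ consist of the finite tensor products of elements of $\cV$, including $\id_\unit$. Then $\cT_\cV(X)$ is the set of sieves on $X$ which contain $v\otimes X$ for some $v\in\bar\cV$, and
\begin{align*}
\ann_\cV(X)&=\{w:X\to\unit\mid w^\ast\circ v=0\mbox{ for some }v\in\bar\cV\},\\
J_\cV(X,Y)&=\{f:X\to Y\mid\ev_Y\circ(Y^\ast\otimes f)\in\ann_\cV(Y^\ast\otimes X)\}.
\end{align*}

\subsection{The topology and the kernel}

\begin{theorem}[{\cite[Theorem~4.4.1]{Co1}}]\label{ThmTop}
Suppose that $\cT$ is a monoidal topology on $\ba$ and that $\Sh(\ba,\cT)$ is monoidally equivalent to $\Ind\bT$, with $\bT$ a tensor category. Put $\cV=\{u\in\cU\mid\tZ u\neq0\}$. Then $\tZ$ takes values in $\bT$, and the following hold.
\begin{enumerate}[label=(\roman*)]
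\item We have $\cT=\cT_\cV$.
\item The kernel of $\tZ$ is $J_\cV$, and $\ann_\cV(X)=\{w:X\to\unit\mid\tZ w=0\}$.
\item For each tensor category $\bT_1$, composition with $\tZ$ gives an equivalence
$$[\bT,\bT_1]^{\otimes}_{ex}\;\xrightarrow{\sim}\;[\ba/J_\cV,\bT_1]^{\otimes}_{faith}.$$
\end{enumerate}
\end{theorem}

We identify $\Sh(\ba,\cT)$ with $\Ind\bT$. The functor $\Hom(\tZ X,-)\simeq\Hom(\unit,-\otimes\tZ X^\ast)$ commutes with filtered colimits, so indeed $\tZ X\in\bT$. The rest of the proof rests on one more use of compactness.

\begin{lemma}\label{LemComp}
If $P\in\PSh\ba$ satisfies $\tS P\in\bT$, then $\tS$ sends some morphism $\Yon X\to P$ to an epimorphism.
\end{lemma}
\begin{proof}
Since $\ba$ is additive, $P$ is the directed union of the images of the morphisms $\Yon X\to P$. The functor $\tS$ preserves images and colimits, so $\tS P$ is the directed union of the corresponding images. Being compact, it equals one of them.
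\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTop}]
By \ref{Sheaves} and Lemma~\ref{LemComp}, a sieve belongs to $\cT$ if and only if it contains a morphism $q$ for which $\tZ q$ is an epimorphism. Since $\unit\in\bT$ is simple, $\cV$ consists of the morphisms to $\unit$ with this property. Hence $\bar\cV=\cV$, and a sieve on $\unit$ belongs to $\cT$ if and only if it meets $\cV$.

For (i) we use the pullback along $\co_X$ from \cite[\S4.2]{Co1}. For $v\in\cV$ the morphism $\tZ(v\otimes X)$ is an epimorphism, so $\cT_\cV\subset\cT$. Conversely, take $R\in\cT(X)$ and $q\in R$ with $\tZ q$ an epimorphism. The sieve generated by $q\otimes X^\ast$ belongs to $\cT$, and hence so does its pullback along $\co_X$. Thus $\co_X\circ v$ factors through $q\otimes X^\ast$ for some $v\in\cV$. By \eqref{EqAdj}, $v\otimes X$ factors through $q$, so it lies in $R$.

For (ii), take $w:X\to\unit$. By exactness of $\tS$, we have $\tZ(w^\ast)=0$ if and only if the sieve $\ker\Yon(w^\ast)$ on $\unit$ belongs to $\cT$, that is, meets $\cV$. So $\tZ w=0$ if and only if $w\in\ann_\cV(X)$. For any $f:X\to Y$, adjunction shows that $\tZ$ kills $f$ if and only if it kills $\ev_Y\circ(Y^\ast\otimes f)$. Hence the kernel is $J_\cV$.

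For (iii), by Theorem~\ref{ThmUni} it suffices to check (G) and (I) for $\tZ:\ba\to\bT$. Condition (G) is Lemma~\ref{LemComp} for $P=\tI M$. For (I), take $M\subset\tZ Y$ in $\bT$, and let $R\subset\Yon Y$ be the preimage of $\tI M$ under the unit $\Yon Y\to\tI\tS\Yon Y$. Since $\tS$ is exact and inverts the unit, $\tS R=M$. Lemma~\ref{LemComp} for $P=R$ now gives $f\in R$ with $\im\tZ f=M$.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.4.4]{Co1}}]\label{CorGF}
Let $h:\ba\to\bT$ be a monoidal functor to a tensor category which satisfies {\rm (G)} and {\rm (F)}, and let $J$ be its kernel.
\begin{enumerate}[label=(\roman*)]
\item For each tensor category $\bT_1$, composition with $h$ gives an equivalence
$$[\bT,\bT_1]^{\otimes}_{ex}\;\xrightarrow{\sim}\;[\ba/J,\bT_1]^{\otimes}_{faith}.$$
\item For each biclosed Grothendieck category $\bC$, the functor $[\bT,\bC]^\otimes_{ex}\to[\ba,\bC]^\otimes$ is fully faithful.
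\item If $h$ is faithful, then $\Ind\bT\simeq\Sh(\ba,\cT_\cU)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{LemCond}(i) and Theorem~\ref{ThmUni}.

For (iii), and only here, we follow \cite{Co1} in quoting a case of Lowen's Gabriel--Popescu theorem \cite[Theorem~1.2]{Lo}: if a faithful functor $h$ from $\ba$ to a Grothendieck category satisfies (F) and the objects $hX$ generate, then $M\mapsto\Hom(h-,M)$ is a fully faithful functor to $\PSh\ba$ with an exact left adjoint. By (G) this applies to $\ba\to\Ind\bT$. By \ref{Sheaves} we get a topology $\cT$ and an equivalence $\Sh(\ba,\cT)\simeq\Ind\bT$ which identifies $\tZ$ with $h$. In particular, $\cT$ is monoidal. Theorem~\ref{ThmTop}(i) gives $\cT=\cT_\cV$, and $\cV=\cU$ because $h$ is faithful.
\end{proof}

\begin{thebibliography}{CEOP}

\bibitem[BQ]{BQ} F.~Borceux, C.~Quinteiro: A theory of enriched sheaves. Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 37 (1996), no.~2, 145--162.

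\bibitem[Br]{Br} M.~Brandenburg: Tensor categorical foundations of algebraic geometry. arXiv:1410.1716.

\bibitem[Co1]{Co1} K.~Coulembier: Additive Grothendieck pretopologies and presentations of tensor categories. Appl. Categ. Structures 31 (2023), no.~3, Paper No.~23. Numbering as in arXiv:2011.02137.

\bibitem[Co2]{Co2} K.~Coulembier: Homological kernels of monoidal functors. arXiv:2107.02374.

\bibitem[CEOP]{CEOP} K.~Coulembier, P.~Etingof, V.~Ostrik, B.~Pauwels: Monoidal abelian envelopes with a quotient property. J. Reine Angew. Math. 794 (2023), 179--214.

\bibitem[De]{De} P.~Deligne: Cat\'egories tannakiennes. The Grothendieck Festschrift, Vol.~II, 111--195, Progr. Math. 87, Birkh\"auser, Boston, 1990.

\bibitem[DM]{DM} P.~Deligne, J.S.~Milne: Tannakian categories. In: Hodge cycles, motives, and Shimura varieties, 101--228, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich, V.~Serganova: Deligne categories and the limit of categories $Rep(GL(m|n))$. Int. Math. Res. Not. IMRN 2020, no.~15, 4602--4666.

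\bibitem[FGH]{FGH} J.~Flake, J.~Gruber, T.~Heidersdorf: An abelian envelope without the quotient property. arXiv:2609.17467.

\bibitem[FLP]{FLP} J.~Flake, R.~Laugwitz, S.~Posur: Monoidal adjunctions and abelian envelopes. arXiv:2601.16092.

\bibitem[Kv]{Kv} S.~Kvamme: Axiomatizing subcategories of abelian categories. arXiv:2006.07715.

\bibitem[Lo]{Lo} W.~Lowen: A generalization of the Gabriel--Popescu theorem. J. Pure Appl. Algebra 190 (2004), no.~1--3, 197--211.

\bibitem[Ma]{Ma} S.~Mac Lane: An algebra of additive relations. Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 1043--1051.

\end{thebibliography}
\end{document}
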